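\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\HE}{\mathcal{H}_{\mathtt{E}}}
\newcommand{\blt}{\mathcal{L}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cb}[1]{\lVert #1\rVert_{\mathrm{cb}}}
\newcommand{\kb}[2]{\lvert #1\rangle\langle #2\rvert}
\DeclareMathOperator{\leak}{leak}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title{On the generators of quantum dynamical semigroups\\ with invariant and almost invariant subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
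\maketitle

\begin{abstract}
Hasenöhrl and Caro reduced the description of GKLS-generators with an invariant algebra $\cA$ to that of CP-maps when $\cA$ is approximately finite-dimensional (AFD), and gave a normal form when $\cA$ is atomic. We prove the reduction for every weakly closed *-algebra, with universal error bounds when the invariance holds only up to $\eps$, and obtain a normal form without any hypothesis on $\cA$. We then determine, for every $\cA$, how far an $\eps$-invariant generator can be from the invariant ones. The order is $\eps$ if $\cA$ contains the identity and $\cA$ or its commutant is finite-dimensional, and $\sqrt\eps$ for all other AFD algebras. For every algebra that is not AFD, the distance does not tend to zero. Thus the AFD hypothesis is unnecessary for the normal form, but necessary and sufficient for its stability.
\end{abstract}

\section{Introduction}

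Memoryless dynamics of an open quantum system is modelled by a semigroup $(e^{tL})_{t\ge0}$ of normal completely positive (CP) maps on $\blt(\cH)$. In the norm-continuous case, the possible generators were found by Gorini, Kossakowski and Sudarshan \cite{GKS} and by Lindblad \cite{Lin}. They are the \emph{GKLS-generators}
\begin{equation}\label{eq:GKLS}
L(X)=V^\dagger(X\otimes\one_{\mathtt E})V-K^\dagger X-XK,\qquad V\in\blt(\cH;\cH\otimes\HE),\quad K\in\blt(\cH).
\end{equation}
A weakly closed *-algebra $\cA\subseteq\blt(\cH)$ of observables evolves autonomously when $L(\cA)\subseteq\cA$. Decoherence-free subalgebras, embedded classical Markov processes and semicausal dynamics are instances of this situation.

Hasenöhrl and Caro \cite{HC} asked what invariance means for $V$ and $K$. For approximately finite-dimensional (AFD) algebras, they showed that $V$ is essentially the sum of an intertwiner and the Stinespring operator of an $\cA$-invariant CP-map, and they determined $K$. For atomic algebras, they also described the invariant CP-maps. This leaves two questions. Are the hypotheses on $\cA$ needed? And if $L$ leaves $\cA$ invariant only up to an error $\eps$, is it close to a generator in normal form?

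We answer both. The reduction holds for all $\cA$, with error terms bounded by universal multiples of $\eps$ and $\sqrt\eps$ (Theorem~\ref{thm:reduction}). The case $\eps=0$ gives a normal form for all $\cA$ (Theorem~\ref{thm:normal}). For the second question, let $\omega_\cA(\eps)$ be the largest cb-distance from a normalized $\eps$-invariant generator to the invariant generators. Theorem~\ref{thm:class} states that, for $\{0\}\ne\cA\ne\blt(\cH)$,
\[
\omega_\cA(\eps)\asymp
\begin{cases}
\eps&\text{if $\one\in\cA$, and $\cA$ or $\cA'$ is finite-dimensional,}\\
\sqrt\eps&\text{for all other AFD algebras,}\\
1&\text{if $\cA$ is not AFD.}
\end{cases}
\]

The exact case is close to known results. It can also be approached through the cohomology theorem of Christensen and Evans \cite{CE}, as Fagnola and Skeide \cite{FS} did for maximal abelian subalgebras, and the description of invariant CP-maps is Arveson's commutant lifting \cite{Arv69}. Our contribution lies in the error bounds and in the classification of $\omega_\cA$. The proof of Theorem~\ref{thm:reduction} does not use \cite{CE}. It replaces the Haar averages of \cite{HC} by averages of the type introduced by Christensen and Sinclair \cite{CS}.

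The closest work on the second question belongs to the perturbation theory of operator algebras. Christensen \cite{Chr} proved that a near inclusion of an injective von Neumann algebra into any other is implemented by a unitary close to $\one$. A recent preprint \cite{OAI} constructs particular non-injective pairs for which this fails, and \cite{Ulam} characterizes nuclearity by the stability of approximate *-homomorphisms. For the correction of almost CP maps on a fixed domain, see \cite{Sin}. Our negative result is of a different kind: it applies to \emph{every} non-injective algebra, and it is witnessed by CP-maps defined on matrix algebras.

Section~\ref{sec:pre} fixes the notation. Sections~\ref{sec:red} and \ref{sec:nf} contain the reduction and the normal form. Sections~\ref{sec:afd} and \ref{sec:non} treat stability for AFD and non-AFD algebras, and Section~\ref{sec:class} completes the classification. Applications follow in Section~\ref{sec:app} and open points in Section~\ref{sec:con}. The lemmas are proved in two appendices.

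\section{Preliminaries and Notation}\label{sec:pre}

\paragraph{Functional analysis:}
All Hilbert spaces are separable, $M_D$ is the algebra of $D\times D$ matrices, and $\tr$ is its \emph{normalized} trace. The completely bounded norm is $\cb\cdot$; on normal maps it is dual to the diamond norm. The distance to an ultraweakly closed subspace is attained and is ultraweakly lower semicontinuous.

A completely bounded map $\Lambda$ from a von Neumann algebra $\mathcal M$ to $\blt(\cH)$ has a \emph{normal part} $X\mapsto\bar\Lambda(zX)$. Here $\bar\Lambda$ is the normal extension to $\mathcal M^{**}$, and $z$ is the central projection of $\mathcal M^{**}$ corresponding to $\mathcal M_*$ \cite[Ch.~III]{Tak}. Taking the normal part is linear, fixes normal maps and does not increase $\cb\cdot$. It preserves complete positivity and the property of taking values in a given ultraweakly closed subspace.

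\paragraph{CP-maps and GKLS-generators:}
We write $\pi(X)=X\otimes\one_{\mathtt E}$ and $\Phi_A(X)=A^\dagger\pi(X)A$. We use the continuity theorem of Kretschmann, Schlingemann and Werner \cite[Theorem~1 and Lemma on the evaluation of the Bures distance]{KSW} in the following form. If $\Phi_1,\Phi_2$ are CP-maps from a unital C*-algebra to $\blt(\cH)$ and $\rho$ is the direct sum of their minimal Stinespring representations, then there are operators $W_1,W_2$ with
\begin{equation}\label{eq:KSW}
\Phi_i=W_i^\dagger\rho(\cdot)W_i,\qquad\norm{W_1-W_2}^2\le\cb{\Phi_1-\Phi_2}.
\end{equation}

\paragraph{Weakly closed *-algebras:}
Throughout, $\cA\subseteq\blt(\cH)$ is a weakly closed *-algebra. Its unit is a projection $P$, possibly different from $\one$, and $\cA$ is a von Neumann algebra on $P\cH$. It is \emph{AFD} if it is the weak closure of an increasing sequence of finite-dimensional *-subalgebras. By Connes' theorem and its extensions \cite{Con}, \cite[Ch.~XVI]{Tak}, this is equivalent to \emph{injectivity}, that is, to the existence of a CP contractive projection of $\blt(\cH)$ onto $\cA$.

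We put $\cA_\infty=\cA\bar\otimes\blt(\ell^2)$. Operators and maps applied to elements of $\cA_\infty$ are tacitly tensored with the identity. An operator $B\in\blt(\cH;\cH\otimes\HE)$ is an \emph{intertwiner} if $\pi(X)B=BX$ for all $X\in\cA$. In that case, for every $A$ and all $X\in\cA$,
\begin{equation}\label{eq:shift}
\Phi_{A+B}(X)=\Phi_A(X)+\big(B^\dagger A+\tfrac12B^\dagger B\big)^\dagger X+X\big(B^\dagger A+\tfrac12B^\dagger B\big).
\end{equation}

\paragraph{Almost invariance:}
The \emph{leakage} of a linear map $\Lambda:\cA\to\blt(\cH)$ is
\[
\leak(\Lambda)=\sup\big\{\dist\big((\Lambda\otimes\id_n)(X),\cA\otimes M_n\big)\;\big|\;n\in\mathbb N,\ X\in\cA\otimes M_n,\ \norm X\le1\big\}.
\]
This seminorm is at most $\cb\Lambda$ and vanishes exactly when $\Lambda(\cA)\subseteq\cA$. It is lower semicontinuous under pointwise ultraweak convergence. For normal completely bounded $\Lambda$, truncation shows that the same bound holds with $\cA_\infty$ in place of $\cA\otimes M_n$. For a GKLS-generator $L$ and $0<\eps\le1$, we set
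\begin{align*}
d(L)&=\inf\big\{\cb{L-\tilde L}\;\big|\;\tilde L\text{ a GKLS-generator},\ \tilde L(\cA)\subseteq\cA\big\},\\
\omega_\cA(\eps)&=\sup\big\{d(L)\;\big|\;L\text{ a GKLS-generator},\ \cb L\le1,\ \leak(L)\le\eps\big\}.
\end{align*}
Clearly $\leak(L)\le d(L)\le\cb L$.

\paragraph{Averages:}
A countable family $(m_j)$ in $\cA$ with $\sum_jm_j^\dagger m_j=P$ defines the \emph{average}
\[
\theta(T)=\sum_j\pi(m_j)^\dagger Tm_j,\qquad T\in\blt(\cH;\cH\otimes\HE).
\]
This includes the case $\HE=\mathbb C$. Averages are ultraweakly continuous contractions and are closed under composition. We call $T=\pi(P)TP$ \emph{flat} if
\[
\norm{\pi(e)Te}=\norm{Tz}
\]
for every projection $e\in\cA_\infty$, where $z\otimes\one$ is the central support of $e$.

\section{Results}

\subsection{GKLS-generators with almost invariant *-algebra}\label{sec:red}

Our first result reduces generators to CP-maps, for an arbitrary algebra and an arbitrary amount of leakage.

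\begin{theorem}\label{thm:reduction}
Let $L$ be given by \eqref{eq:GKLS} and let $\eps=\leak(L)$. There exist operators $A,B,R\in\blt(\cH;P\cH\otimes\HE)$, $K_\cA\in\cA$, $S\in\blt(\cH)$ and a self-adjoint $H_{\cA'}\in P\cA'$ such that
\begin{subequations}\label{eq:red}
\begin{align}
\pi(P)V&=A+B+R,\\
PK&=B^\dagger(A+R)+\tfrac12B^\dagger B+R^\dagger A+K_\cA+iH_{\cA'}+S,
\end{align}
\end{subequations}
where $B$ is an intertwiner, $\norm{B+R}\le\norm V$, and
\[
\leak(\Phi_A)\le4\eps,\qquad\norm R^2\le2\eps,\qquad\norm S\le10\eps.
\]
\end{theorem}

\noindent\textbf{Remark.} For $\eps=0$ we have $R=S=0$ and $\Phi_A(\cA)\subseteq\cA$. This is the decomposition of \cite[Section~3.1]{HC}, now without the AFD hypothesis. The parts $\pi(\one-P)V$ and $(\one-P)K$ are unconstrained. Conversely, if \eqref{eq:red} holds with $R=S=0$, then \eqref{eq:shift} gives
\begin{equation}\label{eq:restr}
L(X)=\Phi_A(X)-K_\cA^\dagger X-XK_\cA\qquad(X\in\cA).
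\end{equation}

\begin{proof}
Put $(V_1,K_1)=(V,K)$. By Lemma~\ref{lem:flat}, there is a net of averages for which $\theta_\alpha(V)$ converges ultraweakly to a flat operator $V_2$. Passing to a subnet, we may assume $\theta_\alpha(K)\to K_2$. By Lemma~\ref{lem:four}, the four maps
\begin{equation}\label{eq:Lij}
L_{ij}(X)=V_i^\dagger\pi(X)V_j-K_i^\dagger X-XK_j,\qquad X\in\cA,\quad i,j\in\{1,2\},
\end{equation}
have leakage at most $\eps$.

First we define $A=\pi(P)V-V_2$. On $\cA$ we have $\Phi_A=L_{11}-L_{12}-L_{21}+L_{22}$, so $\leak(\Phi_A)\le4\eps$. Moreover, $L_{21}(P)-L_{22}(P)=V_2^\dagger A-PK+K_2$, which gives
\begin{equation}\label{eq:K2}
\dist\big(PK-K_2-V_2^\dagger A,\ \cA\big)\le2\eps.
\end{equation}

Second, we show that $V_2$ is close to an intertwiner. Let $p\in\cA_\infty$ be a projection, $p'=P-p$ and $D=\pi(p')V_2p$. Since $pp'=0$, we have $D^\dagger D=pL_{22}(p')p$. Hence $\norm{D^\dagger D-a}\le\eps$ for a self-adjoint $a\in p\cA_\infty p$. Suppose that $\norm D^2>2\eps$. Then for some $c>0$, the spectral projection $e\le p$ of $a$ for $[\eps+c,\infty)$ is non-zero, and $eD^\dagger De\ge ce$. If $z\otimes\one$ is the central support of $e$, then
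\[
eV_2^\dagger\pi(e)V_2e\le eV_2^\dagger\pi(p)V_2e=eV_2^\dagger V_2e-eD^\dagger De\le\big(\norm{V_2z}^2-c\big)e.
\]
This contradicts flatness, so $\norm D^2\le2\eps$ for all $p$. By Lemma~\ref{lem:dist}, $V_2=B+R$ with an intertwiner $B=BP$ and $\norm R^2\le2\eps$. Also $\norm{V_2}\le\norm V$.

Third, we determine $K$. Put $\kappa=K_2-B^\dagger R-\frac12B^\dagger B$, so that $\kappa=P\kappa P$. By \eqref{eq:shift},
\[
\kappa^\dagger X+X\kappa=\Phi_R(X)-L_{22}(X)\qquad(X\in\cA).
\]
This map has leakage at most $\norm R^2+\eps\le3\eps$. By Lemma~\ref{lem:ham}, $\kappa$ lies within $\frac52\cdot3\eps$ of the sum of an element of $\cA$ and $iH_{\cA'}$, for a self-adjoint $H_{\cA'}\in P\cA'$. Together with \eqref{eq:K2}, this gives the form of $PK$ with $\norm S\le\frac{15}2\eps+2\eps$.
\end{proof}

\subsection{The normal form for an arbitrary invariant algebra}\label{sec:nf}

We now combine Theorem~\ref{thm:reduction} with commutant lifting. The two summands of $V$ then play symmetric roles: $B$ intertwines $\cA$, and $A$ intertwines $\cA'$.

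\begin{theorem}\label{thm:normal}
Let $L$ be given by \eqref{eq:GKLS}. The following are equivalent.
\begin{enumerate}
\item $L(\cA)\subseteq\cA$.
\item There exist operators $A=\pi(P)AP$ and $B=\pi(P)BP$, an element $K_\cA\in\cA$, a self-adjoint $H_{\cA'}\in P\cA'$, and a normal, not necessarily unital, *-homomorphism $\sigma:\cA'\to\cA'\bar\otimes\blt(\HE)$ such that
\begin{gather*}
\pi(X)B=BX\quad(X\in\cA),\qquad\sigma(Y)A=AY\quad(Y\in\cA'),\\
\pi(P)V=A+B,\qquad PK=B^\dagger A+\tfrac12B^\dagger B+K_\cA+iH_{\cA'}.
\end{gather*}
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} If $\cA$ is atomic, the components of $\sigma$ between the blocks of $\cA'$ have the form $Y\mapsto U_{ij}(\one\otimes Y)U_{ij}^\dagger$. The $U_{ij}$ are the isometries of \cite[Section~3.2]{HC}. When $B^\dagger A$ is expanded into blocks, the off-diagonal ones must be kept; they are missing from the formula for $K$ in Section~3.3 of the 2022 preprint \cite{HC}. The diagonal algebra in $M_2$ with $A=\kb12$ and $B=\one$ shows that they occur.

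\begin{proof}
Assume 2 and let $X\in\cA$. For $Y\in\cA'$,
\[
\Phi_A(X)Y=A^\dagger\pi(X)\sigma(Y)A=A^\dagger\sigma(Y)\pi(X)A=Y\Phi_A(X).
\]
Hence $\Phi_A(X)\in P\cA''P=\cA$, and 1 follows from \eqref{eq:restr}.

Assume 1 and apply Theorem~\ref{thm:reduction} with $\eps=0$. Since $A^\dagger A=\Phi_A(P)\in\cA$, we have $A=AP$. To construct $\sigma$, we follow \cite[Theorem~1.3.1]{Arv69}. Let $\mathcal K$ be the closed span of $\pi(\cA)A\cH$. A unitary $Y\in\cA'$ commutes with $\Phi_A(\cA)$, so $\pi(X)A\psi\mapsto\pi(X)AY\psi$ extends to a unitary on $\mathcal K$. By linearity, the same formula defines a bounded operator $\sigma(Y)$ for all $Y\in\cA'$, which we extend by zero on $\mathcal K^\perp$. The formula shows that $\sigma$ is a normal *-homomorphism with $\sigma(Y)A=AY$, and that its range lies in $\pi(\cA)'=\cA'\bar\otimes\blt(\HE)$.
\end{proof}

\subsection{Stability for AFD algebras}\label{sec:afd}

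After Theorem~\ref{thm:reduction}, only the CP-map $\Phi_A$ remains to be corrected. This is where the AFD property enters.

\begin{theorem}\label{thm:afd}
Let $\cA$ be AFD, let $L$ be given by \eqref{eq:GKLS}, and let $\eps=\leak(L)$. There is a GKLS-generator $\tilde L$ with $\tilde L(\cA)\subseteq\cA$ and
\[
\cb{L-\tilde L}\le23\norm V\sqrt\eps+50\eps.
\]
Moreover, $V$ can be chosen with $\norm V^2\le\cb L$. Hence $d(L)\le73\sqrt{\eps\cb L}$.
\end{theorem}

\noindent\textbf{Remark.} The first bound does not involve $K$. If $\one\in\cA$ and $L(\one)=0$, we can also achieve $\tilde L(\one)=0$, at the cost of a factor $2$. To do so, subtract $\frac12(\tilde L(\one)X+X\tilde L(\one))$ from $\tilde L(X)$.

\begin{proof}
Take the decomposition \eqref{eq:red} and put $\delta=\sqrt{2\eps}$. Let $\mathbb E$ be a CP contractive projection onto $\cA$. The map $\id-\mathbb E$ vanishes on $\cA$ and has cb-norm at most $2$. Thus, as maps on $\cA$, we have $\cb{\Phi_A-\mathbb E\Phi_A}\le8\eps$. The normal part of $\mathbb E\Phi_A$ is a normal CP-map $\Psi:\cA\to\cA$ with $\cb{\Phi_A-\Psi}\le8\eps$.

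Apply \eqref{eq:KSW} to $\Phi_A|_\cA$ and $\Psi$. We obtain a normal representation $\rho$ on a separable space and operators $W_1,W_2$ with $\norm{W_1-W_2}\le2\delta$. The rule $\rho(X)W_1\psi\mapsto\pi(X)A\psi$ embeds the subrepresentation generated by $W_1\cH$ isometrically into $\pi$. Its orthogonal complement, like any normal representation on a separable space, embeds into $X\mapsto X\otimes\one_{\ell^2}$. After replacing $\HE$ by $\HE\oplus\ell^2$, we therefore have an isometry $J$ with $J\rho(X)=\pi(X)J$ and $JW_1=A$. The operator $\tilde A=JW_2$ satisfies $\Phi_{\tilde A}|_\cA=\Psi$ and $\norm{\tilde A-A}\le2\delta$.

Put $\Delta=\tilde A-A-R$, and let $\tilde L$ be the generator given by
\[
\tilde V=V+\Delta,\qquad\tilde K=K+B^\dagger\Delta-R^\dagger A-S.
\]
By \eqref{eq:shift} and \eqref{eq:red}, $\tilde L(X)=\Psi(X)-K_\cA^\dagger X-XK_\cA\in\cA$ for $X\in\cA$. From $\norm\Delta\le3\delta$, $\norm B\le\norm V+\delta$, $\norm A\le2\norm V$ and $\norm S\le5\delta^2$, we get $\norm{\tilde K-K}\le5\delta\norm V+8\delta^2$. Hence
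\[
\cb{L-\tilde L}\le2\norm V\norm\Delta+\norm\Delta^2+2\norm{\tilde K-K}\le16\delta\norm V+25\delta^2,
\]
which gives the first bound.

For every projection $p\in\blt(\cH\otimes\ell^2)$,
\[
\norm{\pi(\one-p)Vp}^2=\norm{pL(\one-p)p}\le\cb L.
\]
By Lemma~\ref{lem:dist} for the algebra $\blt(\cH)$, the operator $V$ lies within $\cb L^{1/2}$ of an intertwiner of $\blt(\cH)$. By \eqref{eq:shift}, we may subtract this intertwiner from $V$ and adjust $K$ without changing $L$. The last claim follows because $\eps\le\cb L$.
\end{proof}

\subsection{Instability for all other algebras}\label{sec:non}

The hypothesis of Theorem~\ref{thm:afd} cannot be weakened, whatever rate of convergence one is prepared to accept.

\begin{theorem}\label{thm:non}
Suppose that $\cA$ is not AFD. Then there is $c>0$ with the following property. For every $\eps>0$, there is a GKLS-generator $L$ with $L(\one)=0$, $\cb L\le1$ and $\leak(L)\le\eps$, such that
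\[
\norm{(L-\tilde L)|_\cA}\ge c
\]
for every GKLS-generator $\tilde L$ with $\tilde L(\cA)\subseteq\cA$.
\end{theorem}

\noindent\textbf{Remark.} The leakage is small in the completely bounded sense, while the lower bound holds already for the ordinary norm of the restriction to $\cA$. The construction has three parts. Non-injectivity provides a CP-map from the reduced C*-algebra of a free group into $\cA$. The geometry of the Cayley tree turns it into a map on a matrix algebra that is almost CP. A random choice of the matrices prevents any $\cA$-valued CP-map from imitating it.

\begin{proof}
We use the lemmas of Appendix~\ref{app:B}. Lemma~\ref{lem:retract} provides orthogonal projections $e,f\in\cA$, a tracial von Neumann algebra $(\cN,\tau)$, and CP contractions
\[
\iota:\cN\to e\cA e,\qquad\mathbb F:e\cA e\to\cN,\qquad\mathbb F\iota=\id.
\]
Let $C_0$ be the absolute constant of Lemma~\ref{lem:random}. Lemma~\ref{lem:free} provides a free group $\Gamma$ on generators $g_1,\dots,g_m$, unitaries $u_j\in\cN$, a number $r\in(0,1)$, and a unital CP-map $\Psi:C^*_r(\Gamma)\to\cN$ with
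\[
\Psi(\lambda(g_j))=ru_j,\qquad r\sqrt m>12C_0.
\]
These data do not depend on $\eps$.

Choose $M\in\mathbb N$ with $\delta_M:=\sum_{k>M}(k+1)2^{-k}\le\min\{\eps,r/16\}$. Let $v:\Gamma\to M_D$ be the representation from Lemma~\ref{lem:random}, and let $\Theta$ and $w$ be the associated maps from Lemma~\ref{lem:tree}. We claim that
\begin{equation}\label{eq:far}
\norm{\Xi-\Psi w}>r/8\qquad\text{for every CP-map }\Xi:M_D\to\cN.
\end{equation}
Otherwise $\norm\Xi\le1+\delta_M+r/8\le3$. Since $\Psi w(v(g_j))=c_Mru_j$ with $c_M\ge3/8$, Lemma~\ref{lem:random} would give
\[
\frac{mr}4\le\Big|\sum_{j=1}^m\tau\big(u_j^\dagger\,\Xi(v(g_j))\big)\Big|\le3C_0\sqrt m,
\]
contrary to the choice of $r$.

By Arveson's extension theorem \cite{Arv69}, $\iota\Psi$ extends to a CP contraction $\hat\Psi:\blt(\ell^2\Gamma)\to\blt(e\cH)$. Identify $M_D$ with a unital subalgebra of $f\cA f$, so that $f\cH=\mathbb C^D\otimes\cH'$. A unit vector in $\cH'$ gives an isometry $J:\mathbb C^D\to\cH$ with $J^\dagger xJ=x$ for $x\in M_D$. Define
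\[
\Phi(X)=\hat\Psi\Theta(J^\dagger XJ),\qquad L(X)=\tfrac12\Phi(X)-\tfrac14\big(\Phi(\one)X+X\Phi(\one)\big).
\]
The map $\Phi$ is a CP contraction, and it is normal because it factors through $X\mapsto J^\dagger XJ$. So $L$ is a GKLS-generator with $L(\one)=0$ and $\cb L\le1$. Moreover, $\Phi$ lies within cb-distance $\delta_M$ of the $\cA$-valued map $X\mapsto\iota\Psi w(J^\dagger XJ)$, and $\Phi(\one)$ is a multiple of $\iota(\one)\in\cA$. Thus $\leak(L)\le\delta_M\le\eps$.

Now let $\tilde L$ be a GKLS-generator with $\tilde L(\cA)\subseteq\cA$. For $x\in M_D$ we have $ex=xe=0$. Hence the $K$-terms drop out of $e\tilde L(x)e$, and $\Xi(x)=2\,\mathbb F(e\tilde L(x)e)$ defines a CP-map $M_D\to\cN$. For the same reason, $2eL(x)e=\hat\Psi\Theta(x)$. Therefore
\[
\norm{\Xi(x)-\Psi w(x)}\le\norm{2e\tilde L(x)e-\iota\Psi w(x)}\le\big(2\norm{(L-\tilde L)|_\cA}+\delta_M\big)\norm x.
\]
By \eqref{eq:far}, the theorem holds with $c=r/32$.
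\end{proof}

\subsection{The modulus of stability}\label{sec:class}

We can now determine $\omega_\cA$ for every algebra. The cases $\cA=\{0\}$ and $\cA=\blt(\cH)$ are trivial, since every generator leaves them invariant.

\begin{theorem}\label{thm:class}
Let $\{0\}\ne\cA\ne\blt(\cH)$. There are constants $c,C>0$, depending only on $\cA$, such that the following holds for $0<\eps\le1$.
\begin{enumerate}
\item If $\one\in\cA$, and $\cA$ or $\cA'$ is finite-dimensional, then $c\eps\le\omega_\cA(\eps)\le C\eps$.
\item If $\cA$ is any other AFD algebra, then $\sqrt\eps/23\le\omega_\cA(\eps)\le73\sqrt\eps$.
\item If $\cA$ is not AFD, then $c\le\omega_\cA(\eps)\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 3 follows from Theorem~\ref{thm:non}, and the upper bound in Part 2 from Theorem~\ref{thm:afd}.

\emph{Part 1.} Choose a self-adjoint $G\notin\cA$ with $\norm G=\frac12$ and let $L_0(X)=GX+XG$. Then $L_0(\one)\notin\cA$, so $\omega_\cA(\eps)\ge d(\eps L_0)\ge\eps\leak(L_0)>0$.

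For the upper bound, let $\leak(L)\le\eps$. In both cases $\cA$ is atomic, so there is a normal CP contractive projection $\mathbb E$ onto $\cA$. The map $\Delta=(\id-\mathbb E)L|_\cA$ is normal and hermitian, and $\cb\Delta\le2\eps$. By Wittstock's decomposition theorem \cite[Theorem~8.5]{Pau}, there is a CP-map $\Sigma:\cA\to\blt(\cH)$ with $\norm\Sigma\le2\eps$ such that $\Sigma-\Delta$ is CP. Passing to its normal part, we may take $\Sigma$ normal. We need a normal CP-map $\Sigma':\cA\to\cA$ of norm $O(\eps)$ such that $\Sigma'-\Sigma$ is CP.
\begin{itemize}
\item If $\cA'$ is finite-dimensional, it is spanned by a finite group $\mathcal G$ of unitaries. Take $\Sigma'=\sum_{U\in\mathcal G}U^\dagger\Sigma(\cdot)U$.
\item If $\cA\cong\bigoplus_iM_{n_i}\subseteq M_n$ with $n=\sum_in_i$, the Choi matrix of $\Sigma$ on each block has norm at most $2n\eps$. Take $\Sigma'(X)=2n^2\eps\tr(X)\one$.
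\end{itemize}
Then $\tilde L=L+(\Sigma'-\Delta)\mathbb E$ is a GKLS-generator. It agrees with $\mathbb EL+\Sigma'$ on $\cA$, and $\cb{L-\tilde L}\le C\eps$.

\emph{Lower bound in Part 2.} Let $t=\sqrt\eps$. For contractions $B\in\cA'$ and $W\in\blt(\cH)$, consider the generator $L$ with $\HE=\mathbb C$ and
\[
V=B+tW,\qquad K=tB^\dagger W+\tfrac12B^\dagger B+\tfrac12t^2W^\dagger W.
\]
Then $\cb L\le8$, and \eqref{eq:shift} gives $\leak(L)\le2t^2$. By passing to $L/8$, it suffices to find $B$ and $W$ for which $d(L)\ge t/\sqrt8$.

Let $\tilde L$ be an invariant generator. For a unit vector $\xi\in\cH\otimes\mathbb C^s$, the functional $\varphi_\xi(X)=\langle\xi,(\tilde L\otimes\id_s)(X)\xi\rangle$ is positive on $\blt(\xi^\perp)$, because the $K$-terms vanish there. Let $\alpha,\beta\perp\xi$ be unit vectors, and let $Q$ be a projection with $Q\beta=\beta$ and $Q\xi=0$. The Cauchy--Schwarz inequality gives
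\begin{equation}\label{eq:CS}
|\varphi_\xi(\kb\alpha\beta)|^2\le\cb{\tilde L}\,\varphi_\xi(Q).
\end{equation}
For $L$, the quantity corresponding to $\varphi_\xi(\kb\alpha\beta)$ is $\langle V\xi,\alpha\rangle\langle\beta,V\xi\rangle$.

Suppose first that $P\ne\one$. Take unit vectors $\phi\perp P\cH$ and $\psi\in P\cH$, and let $B=\one-P$ and $W=\kb\psi\phi$. Put
\[
\xi=\frac{\phi\otimes|0\rangle+\psi\otimes|1\rangle}{\sqrt2},\quad
\alpha=\frac{\phi\otimes|0\rangle-\psi\otimes|1\rangle}{\sqrt2},\quad
\beta=\psi\otimes|0\rangle,\quad Q=P\otimes\kb00.
\]
Since $\tilde L(P)\in\cA$ annihilates $\phi$, we have $\varphi_\xi(Q)=0$, and so $\varphi_\xi(\kb\alpha\beta)=0$. On the other hand, $\langle V\xi,\alpha\rangle\langle\beta,V\xi\rangle=t/\sqrt8$. Hence $d(L)\ge t/\sqrt8$.

Now suppose that $P=\one$ and that $\cA$ and $\cA'$ are both infinite-dimensional. Fix $n\ge2$ and non-zero orthogonal projections $q_1,\dots,q_n\in\cA'$. The algebra $\cA$ contains an infinite sequence of non-zero orthogonal projections, and the tails of their sum tend to zero strongly. So we can choose $n$ of them, $e_1,\dots,e_n$, such that $q_j(\one-e)\ne0$ for all $j$, where $e=\sum_ke_k$. Take unit vectors $\xi_j\in q_j(\one-e)\cH$ and $\psi_k\in e_k\cH$. With $\zeta=e^{2\pi i/n}$ and indices modulo $n$, put
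\[
\phi_k=\frac1{\sqrt n}\sum_j\zeta^{jk}\xi_j,\qquad B=\sum_j\zeta^jq_j,\qquad W=\sum_k\kb{\psi_k}{\phi_k}.
\]
Then $V\phi_k=\phi_{k+1}+t\psi_k$. All the $\phi_k$ induce the same state on $\cA$, and $\tilde L(e_k)\in\cA$. Hence
\[
\sum_k\varphi_{\phi_k}(e_k)=\langle\phi_1,\tilde L(e)\phi_1\rangle\le\cb{\tilde L},
\]
so $\varphi_{\phi_k}(e_k)\le\cb{\tilde L}/n$ for some $k$. Apply \eqref{eq:CS} with $\xi=\phi_k$, $\alpha=\phi_{k+1}$, $\beta=\psi_k$ and $Q=e_k$. This gives
\[
\cb{L-\tilde L}\ge t-\frac{\cb{\tilde L}}{\sqrt n}\ge t-\frac{8+\cb{L-\tilde L}}{\sqrt n}.
\]
For large $n$, we conclude that $d(L)\ge t/\sqrt8$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Almost semicausal quantum dynamical semigroups}

A generator on $\blt(\cH_{\mathtt A}\otimes\cH_{\mathtt B})$ is semicausal if it leaves $\blt(\cH_{\mathtt A})\otimes\one_{\mathtt B}$ invariant. These generators were classified in \cite{HC2}. Suppose that $L(\one)=0$, $\cb L\le1$, and that $X\mapsto L(X\otimes\one_{\mathtt B})$ lies within cb-distance $\eps$ of some map with values in $\blt(\cH_{\mathtt A})\otimes\one_{\mathtt B}$. Theorem~\ref{thm:afd}, the remark following it, and Duhamel's formula give a semicausal generator $\tilde L$ with $\tilde L(\one)=0$ and
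\[
\cb{e^{tL}-e^{t\tilde L}}\le146\,t\sqrt\eps\qquad(t\ge0).
\]
The constant does not depend on the dimensions. By Theorem~\ref{thm:class}, the order $\sqrt\eps$ of $\cb{L-\tilde L}$ is optimal when both systems are infinite-dimensional.

\subsection{Hamiltonians with an almost invariant algebra}

The instability in Theorem~\ref{thm:non} needs dissipation. For every von Neumann algebra $\cA$ and every self-adjoint $H\in\blt(\cH)$, Lemma~\ref{lem:ham} with $\kappa=iH$ gives the second inequality in
\[
\tfrac12\leak([H,\cdot\,])\le\dist(H,\cA+\cA')\le2\leak([H,\cdot\,]).
\]
The first is immediate. This is a quantitative form of the Kadison--Sakai theorem that derivations of von Neumann algebras are inner.

\subsection{A characterization of injectivity}

A von Neumann algebra $\cA\subseteq\blt(\cH)$ is injective if and only if for every $\eta>0$ there is $\delta>0$ with the following property: for every $D$, each linear map $M_D\to\cA$ within cb-distance $\delta$ of a CP contraction $M_D\to\blt(\cH)$ lies within norm distance $\eta$ of a CP-map $M_D\to\cA$.

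If $\cA$ is injective, compose the CP contraction with a projection onto $\cA$. If it is not, the maps $\iota\Psi w$ from the proof of Theorem~\ref{thm:non} lie within $\delta_M$ of $\hat\Psi\Theta$. Applying $\mathbb F(e\cdot e)$ and \eqref{eq:far} shows that they are at distance at least $r/8$ from all CP-maps into $\cA$.

\section{Conclusion}\label{sec:con}

The normal form of an invariant GKLS-generator and the reduction to CP-maps hold for every weakly closed *-algebra, and the reduction is stable with universal constants. The normal form itself is stable exactly for AFD algebras, and its modulus has one of only three orders.

Some points remain open. Our lower bound in the non-AFD case depends on the algebra, and we do not know whether it can be made universal. We have not optimized the numerical constants. Finally, all results concern bounded generators.

\appendix

\section{Auxiliary Lemmas for Theorem~\ref{thm:reduction}}

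\begin{lemma}\label{lem:four}
Let $L$ be given by \eqref{eq:GKLS}, let $(V_1,K_1)=(V,K)$, and let $(V_2,K_2)$ be the ultraweak limit of $(\theta_\alpha(V),\theta_\alpha(K))$ for a net of averages. Then the maps $L_{ij}$ in \eqref{eq:Lij} have leakage at most $\leak(L)$.
\end{lemma}

\begin{proof}
Let $(m_j)$ define an average $\theta$, and let $X\in\cA\otimes M_n$. The row $(Xm_1^\dagger,\dots,Xm_k^\dagger)$ has norm at most $\norm X$, and the column with entries $m_1,\dots,m_k$ is a contraction over $\cA$. Hence $X\mapsto\sum_{j\le k}\Lambda(Xm_j^\dagger)m_j$ has leakage at most $\leak(\Lambda)$, for any $\Lambda$. The same holds for $X\mapsto\sum_{j\le k}m_j^\dagger\Lambda(m_jX)$. For $X\in\cA$, we have
\begin{align*}
\sum_jL(Xm_j^\dagger)m_j&=V^\dagger\pi(X)\theta(V)-K^\dagger X-X\theta(K),\\
\sum_jm_j^\dagger L_{1i}(m_jX)&=\theta(V)^\dagger\pi(X)V_i-\theta(K)^\dagger X-XK_i.
\end{align*}
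By lower semicontinuity, the first line gives the bound for $L_{12}$. The second line then gives it for $L_{21}$ and $L_{22}$.
\end{proof}

The use of a minimal invariant set in the next proof goes back to \cite{CS}.

\begin{lemma}\label{lem:flat}
For every $T$, the ultraweak closure of the set of its averages contains a flat operator.
\end{lemma}

\begin{proof}
This closure is compact and invariant under all averages. By Zorn's lemma, it contains a minimal non-empty closed invariant set $\mathcal O$. Let $T'\in\mathcal O$ and let $z\in\cA$ be a central projection. For every average $\theta$, we have $\theta(T')z=\theta(T'z)$, so $\norm{\theta(T')z}\le\norm{T'z}$. By minimality, $T'$ is in turn a limit of averages of $\theta(T')$. Hence
\[
\norm{\theta(T')z}=\norm{T'z}\qquad\text{for every average }\theta.
\]

Let $e\in\cA_\infty$ be a projection with central support $z\otimes\one$. By the comparison theory of projections, $z\otimes\kb11$ is a countable orthogonal sum of projections, each equivalent to a subprojection of $e$. This gives columns $v_j$ with entries in $\cA$ such that $ev_j=v_j$ and $\sum_jv_j^\dagger v_j=z$. Their entries, together with $P-z$, define an average $\theta$ with
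\[
\theta(T')z=\sum_j\pi(v_j)^\dagger\,\pi(e)T'e\,v_j.
\]
Thus $\norm{T'z}\le\norm{\pi(e)T'e}$. The reverse inequality holds because $e=ze$.
\end{proof}

The following is a version of Arveson's distance formula \cite{Arv75}.

\begin{lemma}\label{lem:dist}
For $T=\pi(P)TP$, there is an intertwiner $B=BP$ with
\[
\norm{T-B}\le\sup\big\{\norm{\pi(P-p)Tp}\;\big|\;p\in\cA_\infty\text{ a projection}\big\}.
\]
\end{lemma}

\begin{proof}
We may restrict to $P\cH$ and assume $P=\one$. The intertwiners form an ultraweakly closed subspace. By the Hahn--Banach theorem, the distance of $T$ from it is the supremum of $|\langle\eta,T\xi\rangle|$ over unit vectors $\xi\in\cH\otimes\ell^2$ and $\eta\in\cH\otimes\HE\otimes\ell^2$ such that $\langle\eta,B\xi\rangle=0$ for all intertwiners $B$. For such a pair, let $p\in\cA_\infty$ be the projection onto the closure of $(\cA'\otimes\one)\xi$. The operators $Y\otimes|\phi\rangle$ with $Y\in\cA'$ and $\phi\in\HE$ are intertwiners, so $\pi(p)\eta=0$. Since $p\xi=\xi$, we get $|\langle\eta,T\xi\rangle|\le\norm{\pi(\one-p)Tp}$.
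\end{proof}

\begin{lemma}\label{lem:ham}
Let $\kappa=P\kappa P=G+iH$ with $G,H$ self-adjoint, and suppose that $X\mapsto\kappa^\dagger X+X\kappa$ has leakage at most $\eta$. Then $\dist(G,\cA)\le\eta/2$, and $H$ lies within $2\eta$ of the sum of a self-adjoint element of $\cA$ and a self-adjoint element of $P\cA'$.
\end{lemma}

\begin{proof}
The first claim follows by taking $X=P$. For the second, we may add a multiple of $P$ to $H$ and assume $H\ge0$. By Lemma~\ref{lem:flat}, some limit $\kappa_2=G_2+iH_2$ of averages of $\kappa$ has a flat imaginary part $H_2\ge0$. By Lemma~\ref{lem:four} with $V=0$, the maps $X\mapsto\kappa^\dagger X+X\kappa_2$ and $X\mapsto\kappa_2^\dagger X+X\kappa_2$ have leakage at most $\eta$. Evaluating the first at $P$ and taking the imaginary part shows that $H-H_2$ is within $\eta$ of a self-adjoint element of $\cA$.

Let $p\in\cA_\infty$ be a projection and $u=2p-P$. The operator $T=uH_2u-H_2$ is the imaginary part of $(\kappa_2^\dagger u+u\kappa_2)u$, so it is within $\eta$ of a self-adjoint $a\in\cA_\infty$. We have $\norm T=2\norm{(P-p)H_2p}$, and $uTu=-T$ shows that $\norm T$ belongs to the spectrum of $T$. If $\norm T>2\eta$, then a non-zero spectral projection $e\in\cA_\infty$ of $a$ satisfies $eTe\ge ce$ for some $c>0$. With $z\otimes\one$ its central support, we obtain
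\[
0\le eH_2e\le euH_2ue-ce\le(\norm{H_2z}-c)e,
\]
contradicting flatness. Hence $\norm{(P-p)H_2p}\le\eta$ for all $p$. By Lemma~\ref{lem:dist}, $H_2$ is within $\eta$ of an element of $P\cA'$, and therefore of its real part.
\end{proof}

\section{Auxiliary Lemmas for Theorem~\ref{thm:non}}\label{app:B}

In this appendix, $\Gamma$ is the free group on $g_1,\dots,g_m$, with word length $|\cdot|$, left regular representation $\lambda$, and reduced C*-algebra $C^*_r(\Gamma)\subseteq\blt(\ell^2\Gamma)$. We write $\bar u$ for the operator corresponding to $u$ on the conjugate Hilbert space.

\begin{lemma}\label{lem:retract}
Suppose that $\cA$ is not AFD. There are orthogonal projections $e,f\in\cA$, a von Neumann algebra $\cN$ with a faithful normal tracial state $\tau$, and CP contractions $\iota:\cN\to e\cA e$ and $\mathbb F:e\cA e\to\cN$ with $\mathbb F\iota=\id$, such that:
\begin{enumerate}
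\item $f\cA f$ contains a unital copy of $M_D$ for every $D$;
\item $\norm{\sum_{j=1}^mu_j\otimes\bar u_j}<m$ for some $m$ and some unitaries $u_1,\dots,u_m\in\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Algebras of type I are injective. So $\cA$ has a non-injective central summand $z\cA$ without type I part that is either finite or properly infinite. In an algebra without type I part, every projection is a sum of $D$ equivalent projections, for each $D$ \cite[Lemma~6.5.6]{KR}. Write $z=e+f$ with $e$ equivalent to $f$. Then 1 holds, and $\cC=e\cA e$ is non-injective because $z\cA\cong\cC\otimes M_2$.

Call $\cN$ a \emph{retract} of $\cC$ if maps $\iota$ and $\mathbb F$ as in the statement exist. This relation is transitive, corners are retracts, and retracts of injective algebras are injective. The fixed-point algebra of an action of $\mathbb R$ is also a retract, by averaging with an invariant mean.

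We claim that $\cC$ has a finite non-injective retract with separable predual. If $\cC$ is finite, there is nothing to prove. Otherwise $\cC\cong\cC\bar\otimes\blt(L^2(\mathbb R))$. Let $\tilde\cC$ be the crossed product of $\cC$ by a modular group. It is semifinite, it is the fixed-point algebra of an action of $\mathbb R$ on $\cC\bar\otimes\blt(L^2(\mathbb R))$, and $\cC$ is the fixed-point algebra of the dual action on $\tilde\cC$ \cite[Chs.~X and XII]{Tak}. So $\tilde\cC$ is a non-injective retract of $\cC$. Take finite projections $p_k\uparrow\one$ in $\tilde\cC$. If all corners $p_k\tilde\cC p_k$ were injective, a pointwise ultraweak limit point of CP contractive projections onto them would be a projection onto $\tilde\cC$. Hence one of them is non-injective, and the claim follows.

Finally, we use Haagerup's criterion \cite[Lemma~2.2]{Haa85}. It states that a von Neumann algebra is finite and injective if and only if $\norm{\sum_{j=1}^mqu_j\otimes\overline{qu_j}}=m$ for all finite families of unitaries and all non-zero central projections $q$. Cutting our finite retract by a suitable $q$ gives $\cN$.
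\end{proof}

The next proof combines Haagerup's positive definite functions with a coefficient estimate in the spirit of \cite{CHH}.

\begin{lemma}\label{lem:free}
Let $\cN$ satisfy condition 2 of Lemma~\ref{lem:retract}, and let $C>0$. There are $m\ge2$, unitaries $u_1,\dots,u_m\in\cN$, a number $r\in(0,1)$ with $r\sqrt m>C$, and a unital CP-map $\Psi:C^*_r(\Gamma)\to\cN$ with $\Psi(\lambda(g_j))=ru_j$.
\end{lemma}

\begin{proof}
Put $\varrho=\frac1m\norm{\sum_ju_j\otimes\bar u_j}<1$; this forces $m\ge2$. Replacing the family by its $m^k$ products of length $k$ replaces $\varrho$ by a number at most $\varrho^k$. So we may take $\varrho$ as small and $m$ as large as we wish.

Let $u$ be the representation of $\Gamma$ with $u(g_j)=u_j$, and let $T_k=\sum_{|g|=k}u(g)\otimes\overline{u(g)}$. Then $T_0=\one$, $\norm{T_1}\le2\varrho m$, and
\[
T_2=T_1^2-2m\one,\qquad T_{k+1}=T_1T_k-(2m-1)T_{k-1}\quad(k\ge2).
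\]
The number $\kappa=2\varrho m+\sqrt{2m}$ satisfies $\kappa^2\ge2\varrho m\kappa+2m$, so $\norm{T_k}\le\kappa^k$ by induction. Put $r=1/(2\sqrt\kappa)$. Then $r^2m=(8\varrho+4\sqrt{2/m})^{-1}$, which we can make larger than $C^2$.

Define $\Psi(\lambda(g))=r^{|g|}u(g)$ on the group algebra. For unit vectors $\xi,\eta$,
\[
\sum_{|g|=k}|\langle\eta,u(g)\xi\rangle|^2=\langle\eta\otimes\bar\eta,T_k(\xi\otimes\bar\xi)\rangle\le\kappa^k.
\]
For $x=\sum_gx_g\lambda(g)$ we have $\sum_g|x_g|^2\le\norm x^2$. The Cauchy--Schwarz inequality therefore gives $\norm{\Psi(x)}\le\sum_kr^k\kappa^{k/2}\norm x=2\norm x$, and $\Psi$ extends continuously to $C^*_r(\Gamma)$.

The function $g\mapsto r^{|g|}$ is positive definite \cite[Lemma~1.2]{Haa79}, so $g\mapsto r^{|g|}u(g)$ is a compression of a unitary representation. Thus $(\Psi\otimes\id_n)(y^\dagger y)\ge0$ for all matrices $y$ over the group algebra. By continuity, $\Psi$ is CP.
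\end{proof}

The following construction adapts the factorization along rays that underlies the weak amenability of free groups; see \cite{BP}.

\begin{lemma}\label{lem:tree}
Let $M\ge1$, and let $v:\Gamma\to M_D$ be a unitary representation with $\tr v(g)=0$ for $0<|g|\le2M$. There are a CP-map $\Theta:M_D\to\blt(\ell^2\Gamma)$ with $\Theta(\one)=(1-4^{-M-1})\one$ and a linear map $w:M_D\to C^*_r(\Gamma)$ such that
\[
\cb{\Theta-w}\le\delta_M=\sum_{k>M}(k+1)2^{-k},\qquad w(v(g_j))=c_M\lambda(g_j),\qquad c_M\ge\tfrac38.
\]
\end{lemma}

\begin{proof}
Regard $\Gamma$ as a tree with metric $|gh^{-1}|$ and fix an end. Let $h^{(a)}$ be the vertex reached from $h$ after $a$ steps towards this end. Let $M_D$ act on $L^2(M_D,\tr)$ by left multiplication, and put $\hat x(g)=\tr(v(g)^\dagger x)$. For $0\le a\le M$, define
\[
W_a|h\rangle=v(h)\otimes|h^{(a)}\rangle\in L^2(M_D,\tr)\otimes\ell^2\Gamma.
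\]
Then
\[
\langle g|W_a^\dagger(x\otimes\one)W_b|h\rangle=
\begin{cases}\hat x(gh^{-1})&\text{if }g^{(a)}=h^{(b)},\\0&\text{otherwise.}\end{cases}
\]
If $g^{(a)}=h^{(b)}$, then $|gh^{-1}|\le2M$. Taking $x=\one$, we see that the $W_a$ are isometries with orthogonal ranges.

The rays from $g$ and $h$ merge after $a_0$ and $b_0$ steps, where $a_0+b_0=|gh^{-1}|$. We have $g^{(a)}=h^{(b)}$ exactly when $a-a_0=b-b_0\ge0$. Hence, for $k\le M$,
\begin{equation}\label{eq:tree}
\sum_{a+b=k}W_a^\dagger(x\otimes\one)W_b=\sum_{|g|\le k,\ |g|\equiv k\ (\mathrm{mod}\ 2)}\hat x(g)\lambda(g)\in C^*_r(\Gamma).
\end{equation}
Define
\[
\Theta(x)=\frac34\sum_{a,b\le M}2^{-a-b}\,W_a^\dagger(x\otimes\one)W_b,\qquad
w(x)=\frac34\sum_{a+b\le M}2^{-a-b}\,W_a^\dagger(x\otimes\one)W_b.
\]
The map $\Theta$ is CP, with Stinespring operator $\frac{\sqrt3}2\sum_a2^{-a}W_a$, and $\Theta(\one)$ has the stated value. The map $w$ takes values in $C^*_r(\Gamma)$ by \eqref{eq:tree}. Counting the terms with $a+b>M$ gives the bound on $\cb{\Theta-w}$.

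For $x=v(g_j)$ and $|g|\le M$, the coefficient $\hat x(g)$ is $1$ if $g=g_j$ and $0$ otherwise. So \eqref{eq:tree} gives $w(v(g_j))=c_M\lambda(g_j)$ with $c_M=\frac34\sum_{k\le M,\ k\text{ odd}}2^{-k}\ge\frac38$.
\end{proof}

The last lemma uses the comparison of Haar unitaries with Gaussian matrices from \cite{MP} and a moment argument of the type found in \cite{HT}.

\begin{lemma}\label{lem:random}
There is an absolute constant $C_0$ with the following property. Let $\cN$ be a von Neumann algebra with a faithful normal tracial state $\tau$, let $u_1,\dots,u_m\in\cN$ be unitaries, and let $M\ge1$. Then there is a unitary representation $v:\Gamma\to M_D$, for some $D$, such that $\tr v(g)=0$ for $0<|g|\le2M$ and
\[
\Big|\sum_{j=1}^m\tau\big(u_j^\dagger\,\Xi(v(g_j))\big)\Big|\le C_0\sqrt m\,\norm\Xi\qquad\text{for every CP-map }\Xi:M_D\to\cN.
\]
\end{lemma}

\begin{proof}
Since $\Gamma$ is residually finite, the regular representation $v_0$ of a suitable finite quotient satisfies $\tr v_0(g)=0$ for $0<|g|\le2M$. Let $D_0$ be its dimension. Choose $n$ so large that $D=nD_0$ satisfies $D^{1/n}\le2$. Put $a_j=v_0(g_j)^{T}\otimes u_j^\dagger$, where $T$ denotes the transpose. For $Y_1,\dots,Y_m\in M_n$, let
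\[
Z(Y)=\sum_jY_j\otimes a_j\in M_D\otimes\cN.
\]
The norms $\norm\cdot_p$ below refer to the tracial state $\tr\otimes\tau$, and $\mathbf E$ denotes expectation.

Let $G,G_1,\dots,G_m$ be independent $n\times n$ matrices with independent centred complex Gaussian entries of variance $1/n$. In the expansion of $\mathbf E\norm{Z(G_1,\dots,G_m)}_{2n}^{2n}$, each term is
\[
\mathbf E\tr\big(G_{j_1}^\dagger G_{j_2}\cdots G_{j_{2n-1}}^\dagger G_{j_{2n}}\big)
\]
multiplied by the trace of a product of the unitaries $a_j$ and $a_j^\dagger$. The first factor is non-negative by Wick's formula, and the second has modulus at most $1$. Hence
\[
\mathbf E\norm{Z(G_1,\dots,G_m)}_{2n}^{2n}\le\mathbf E\tr\Big|\sum_jG_j\Big|^{2n}=m^n\,\mathbf E\tr|G|^{2n}\le(C_1\sqrt m)^{2n}.
\]
Here $C_1$ is absolute, by the standard bound $\mathbf P(\norm G>C+t)\le Ce^{-cnt^2}$ with absolute constants $c,C$ \cite[Theorem~4.4.5]{Ver}.

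In the polar decomposition $G_j=U_j|G_j|$, the unitary $U_j$ is independent of $|G_j|$, and $\mathbf E|G_j|=\chi\one$ for a scalar $\chi$. From $\mathbf E\tr|G|^2=1$, $\mathbf E\tr|G|^4=2$ and Hölder's inequality, we get $\chi\ge1/\sqrt2$. The conditional expectation of $Z(G_1,\dots,G_m)$ given $U=(U_1,\dots,U_m)$ is $\chi Z(U)$. By Jensen's inequality, there is thus a realization of $U$ with
\[
\norm{Z(U)}_{2n}\le\sqrt2\,C_1\sqrt m.
\]
Fix it and define $v(g_j)=U_j^{T}\otimes v_0(g_j)$. This representation inherits the trace condition from $v_0$.

For a CP-map $\Xi:M_D\to\cN$, let $h=D\sum_{i,k}\kb ik\otimes\Xi(\kb ik)\ge0$. Then
\[
\sum_j\tau\big(u_j^\dagger\,\Xi(v(g_j))\big)=(\tr\otimes\tau)\big(hZ(U)\big),\qquad
\norm h_1=\tau(\Xi(\one))\le\norm\Xi,\qquad\norm h_\infty\le D^2\norm\Xi.
\]
For the exponent $q$ conjugate to $2n$, it follows that $\norm h_q\le D^{1/n}\norm\Xi\le2\norm\Xi$. Hölder's inequality now gives the claim with $C_0=2\sqrt2\,C_1$.
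\end{proof}

\end{document}
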